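\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GS}{\textsc{GreedySpan}}

\title{Linearithmic 3-Spanners of Temporal Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal clique is a complete graph with time labels on its edges. A
\emph{temporal $3$-spanner} of it is a subgraph in which every vertex reaches
every other along at most three edges with nondecreasing labels. Balig\'acs,
Bil\`o, Bla\v{z}ej, Dumas, and Zych-Pawlewicz recently proved that every
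temporal clique on $n$ vertices has a temporal $3$-spanner of size
$n^{1+2/\sqrt{\ln n}}$, computable in time $n^{2+o(1)}$.

We give a simpler proof, which also lowers the size to $7n\ln n$ and the running
time to $\bigO(n^2\log n)$. It shows that, for any set of source--target pairs,
some star extended by one edge per vertex connects a quarter of the pairs. A
greedy algorithm then replaces the recursive decomposition and its analysis. The
same stars give a short proof of the bound $\bigO(nL)$ for lifetime~$L$.
\end{abstract}

\section{Introduction}

A \emph{temporal graph} $G=(V,E,\lambda)$ describes a network whose links are
available only at certain times: each edge $e$ has a nonempty set $\lambda(e)$
of positive integer \emph{time labels}. A path is \emph{temporal} if one can
pick a label from each of its edges so that the labels do not decrease along the
path. A \emph{temporal spanner} keeps some of the edges and labels of $G$ while
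preserving reachability by temporal paths. Its \emph{size} is the number of
labels kept.

In general, sparse temporal spanners do not exist. Kempe, Kleinberg, and
Kumar~\cite{KKK02} found $n$-vertex instances that need size $\Omega(n\log n)$,
and Axiotis and Fotakis~\cite{AF16} found instances that need size
$\Omega(n^2)$. The picture changes for \emph{temporal cliques}, where the
underlying graph is complete. Here Casteigts, Peters, and Schoeters~\cite{CPS21}
proved an upper bound of $\bigO(n\log n)$. Simpler proofs were given by Angrick
et al.~\cite{ABF24} and by Carnevale, Casteigts, and Corsini~\cite{CCC25}, and
Balig\'acs~\cite{Bal26} reduced the bound to $7n$.

These results do not ask for short paths. A \emph{temporal $\alpha$-spanner} of
a temporal clique must connect every ordered pair of vertices by a temporal path
with at most $\alpha$ edges. Bil\`o, D'Angelo, Gual\`a, Leucci, and
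Rossi~\cite{BDGLR22} introduced this notion, constructed $(2k-1)$-spanners of
size $\widetilde{\bigO}(kn^{1+1/k})$, and showed that $2$-spanners can require
$\Omega(n^2)$ edges. The best previous bound for $3$-spanners that we know of is
the main theorem of Balig\'acs, Bil\`o, Bla\v{z}ej, Dumas, and
Zych-Pawlewicz~\cite[Theorem~1]{BBB26}: size at most $n^{1+2/\sqrt{\ln n}}$, in
time $\bigO(n^{2+o(1)})$. Their proof splits an instance of size $n$ into three
smaller ones, which leads to the recurrence $K(n)\le 2n+2K(k)+K(n-k)$. Most of
the work lies in solving it for the choice $k=\lceil ne^{-\sqrt{\ln n}}\rceil$.

\paragraph{Our contribution.}
We prove a stronger statement by an argument that needs no recursion.

\begin{theorem}\label{thm:main}
Every temporal clique on $n\ge2$ vertices has a temporal $3$-spanner of size at
most $7n\ln n$. A deterministic algorithm finds one in time $\bigO(n^2\log n)$.
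\end{theorem}

This implies the main theorem of~\cite{BBB26} for every $n\ge 2$. Indeed, the
inequality $e^z\ge ez$ at $z=\sqrt{\ln n}$ gives
\[
  n^{2/\sqrt{\ln n}}=e^{2z}\ge e^2z^2>7\ln n .
\]
The second result of~\cite{BBB26} concerns \emph{lifetime} $L$, which means that
all labels lie in $\{1,\dots,L\}$. It gives $3$-spanners of size $12Ln$ in time
$\bigO(Ln^3)$. We shorten this proof as well. It is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lifetime}
Every temporal clique on $n$ vertices with lifetime $L$ has a temporal
$3$-spanner of size at most $4Ln$. A deterministic algorithm finds one in time
$\bigO(Ln^2)$.
\end{theorem}

Our building block is a star together with one more edge per vertex. It is not
new. Such sets are central to~\cite{Bal26}, from which we take the name
\emph{extended star}, and essentially the set we use occurs in the
bounded-lifetime argument of~\cite[Lemma~10]{BBB26}. The new step is
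Lemma~\ref{lem:quarter}: among any two source--target pairs, one is connected by
the extended star at an endpoint of the other. This defines a tournament on the
pairs, and we finish with the classical greedy argument that tournaments have
dominating sets of logarithmic size (see Erd\H{o}s~\cite{Erd63}). The argument
applies to an arbitrary set of pairs, so the unconnected pairs never have to be
arranged into smaller instances.

The question from~\cite{BBB26} whether $\bigO(n)$ edges always suffice for a
temporal $3$-spanner remains open.

\section{Preliminaries}

Discarding all but one label of each edge leaves a temporal clique, and its
$3$-spanners are $3$-spanners of the original. We therefore give every edge
$\{u,v\}$ a single label $\lambda(u,v)$ and regard spanners as edge sets. It is
enough to exhibit \emph{temporal walks}, which may repeat vertices and edges.
Cutting out closed subwalks turns such a walk into a temporal path that is no
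longer.

A \emph{temporal biclique} $G=(S,T,\lambda)$ is a labeled complete bipartite
graph between \emph{sources} $S$ and \emph{targets} $T$. It is \emph{balanced of
size $n$} if $|S|=|T|=n$. An edge set \emph{covers} a pair $(s,t)\in S\times T$
if it contains a temporal walk from $s$ to $t$ with at most three edges. It is a
\emph{$3$-bispanner} if it covers all of $S\times T$. As in~\cite{BBB26}, we pass
to bicliques by the construction of Angrick et al.~\cite{ABF24}.

\begin{observation}\label{obs:biclique}
For every temporal clique $G$ on $n$ vertices with lifetime $L$, there is a
balanced temporal biclique $B$ of size $n$ and lifetime $L$ such that each
$3$-bispanner of $B$ yields a $3$-spanner of $G$ that is no larger. Both
translations take time $\bigO(n^2)$.
\end{observation}

\begin{proof}
Take a source $u_S$ and a target $u_T$ for each vertex $u$ of $G$. Give
$\{u_S,v_T\}$ the label $\lambda(u,v)$ if $u\ne v$, and the label $1$ if $u=v$.
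Given a $3$-bispanner, drop its edges $\{u_S,u_T\}$ and erase the subscripts in
the others. This turns a temporal walk from $u_S$ to $v_T$ into a temporal walk
from $u$ to $v$ with no more edges.
\end{proof}

\section{Linearithmic 3-bispanners of temporal bicliques}

By Observation~\ref{obs:biclique}, Theorem~\ref{thm:main} follows from its
bipartite version.

\begin{theorem}\label{thm:biclique}
Every balanced temporal biclique of size $n\ge2$ has a $3$-bispanner of size at
most $7n\ln n$, computable in time $\bigO(n^2\log n)$.
\end{theorem}

Let $(S,T,\lambda)$ be a temporal biclique and let $(s,t)\in S\times T$. We say
that
\begin{itemize}
\item a source $x$ \emph{serves} $(s,t)$ if $\lambda(s,t)\le\lambda(x,t)$, and
\item a target $y$ \emph{serves} $(s,t)$ if $\lambda(s,y)\le\lambda(s,t)$.
\end{itemize}
All pairs served by one vertex can be covered with linearly many edges.

\begin{lemma}\label{lem:star}
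For each vertex $v$, there is a set $\Ext(v)$ of at most $|S|+|T|$ edges,
computable in time $\bigO(|S||T|)$, that covers every pair served by $v$.
\end{lemma}

\begin{proof}
Let $x$ be a source. For each source $s$, consider the targets $t$ for which $x$
serves $(s,t)$. If there are any, let $g(s)$ be one that minimizes
$\lambda(x,t)$. Let $\Ext(x)$ consist of all edges at $x$ and the edges
$\{s,g(s)\}$. If $x$ serves $(s,t)$, then
\[
  \lambda(s,g(s))\le\lambda(x,g(s))\le\lambda(x,t),
\]
first because $x$ serves $(s,g(s))$ and then by minimality. So the walk
$(s,g(s),x,t)$ is temporal.

The case of a target $y$ is symmetric. For each target $t$, among the sources
$s$ for which $y$ serves $(s,t)$, if any, let $h(t)$ maximize $\lambda(s,y)$.
Let $\Ext(y)$ consist of all edges at $y$ and the edges $\{h(t),t\}$. If $y$
serves $(s,t)$, then $\lambda(s,y)\le\lambda(h(t),y)\le\lambda(h(t),t)$, so the
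walk $(s,y,h(t),t)$ is temporal.

In both cases, the set is found by one pass over $S\times T$.
\end{proof}

We call $\Ext(v)$ the \emph{extended star} at $v$. The next lemma is the key
step.

\begin{lemma}\label{lem:quarter}
For every nonempty $U\subseteq S\times T$, some vertex serves at least $|U|/4$
pairs of $U$.
\end{lemma}

\begin{proof}
Say that a pair $p$ \emph{dominates} a pair $p'$ if one of the two vertices of
$p$ serves $p'$. We claim that of any two pairs $(s,t)$ and $(s',t')$, possibly
equal, one dominates the other. Assume without loss of generality that
$\lambda(s,t)\le\lambda(s',t')$, and look at the edge $\{s',t\}$.
\begin{itemize}
\item If $\lambda(s,t)\le\lambda(s',t)$, then $s'$ serves $(s,t)$.
\item Otherwise $\lambda(s',t)<\lambda(s,t)\le\lambda(s',t')$, so $t$ serves
      $(s',t')$.
\end{itemize}
By the claim, $p$ dominates $p'$ for at least half of all $(p,p')\in U\times U$.
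Hence some $p$ dominates at least $|U|/2$ pairs of $U$, and one of its two
vertices serves at least half of these.
\end{proof}

Algorithm~\ref{alg:greedy} adds extended stars greedily until few pairs are
left, and connects those pairs directly.

\begin{algorithm}[ht]
\caption{$\GS(G)$}\label{alg:greedy}
\KwIn{balanced temporal biclique $G=(S,T,\lambda)$ of size $n\ge2$}
\KwOut{a $3$-bispanner of $G$}
$F\gets\emptyset$ and $U\gets S\times T$\;
\While{$|U|>4n$}{
  choose a vertex $v$ that serves the most pairs of $U$\;
  add $\Ext(v)$ to $F$ and delete from $U$ the pairs served by $v$\;
}
\Return $F\cup\{\{s,t\}:(s,t)\in U\}$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
By Lemma~\ref{lem:star}, the set $F$ covers every pair deleted from $U$. Each
remaining pair is covered by its own edge, so the output is a $3$-bispanner.

Let $r$ be the number of rounds of the loop. If $r\ge1$, then
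Lemma~\ref{lem:quarter} shows that $4n<|U|\le(3/4)^{r-1}n^2$ at the start of the
last round. Hence $(4/3)^r\le n/2$, which is also true for $r=0$. As
$\ln(4/3)>2/7$, we get $r\le\frac72\ln(n/2)$. Using $7\ln2>4$, the output has
size at most
\[
  2nr+4n\le 7n\ln(n/2)+4n\le 7n\ln n .
\]

For the running time, sort the edges at every vertex by label once, in time
$\bigO(n^2\log n)$, and store $U$ as a Boolean matrix. The number of pairs of
$U$ served by a source $x$ is
\[
  \sum_{t\in T}\bigl|\{s:(s,t)\in U,\ \lambda(s,t)\le\lambda(x,t)\}\bigr| .
\]
For fixed $t$, one scan of the sorted edges at $t$, taking equal labels
together, gives the corresponding summand for all $x$. The counts for targets
are obtained in the same way, by scanning the edges at each source in reverse.
So each of the $\bigO(\log n)$ rounds takes time $\bigO(n^2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

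\section{Temporal cliques of bounded lifetime}

For lifetime $L$, a single extended star covers all pairs at a $1/L$ fraction of
the targets. The following lemma and its averaging argument are adapted
from~\cite[Lemma~10]{BBB26}. Our only addition is to note that it needs no
relation between $|S|$ and $|T|$, and therefore proves the theorem on its own.

\begin{lemma}\label{lem:peel}
Let $(S,T,\lambda)$ be a temporal biclique of lifetime $L$ with
$1\le|S|\le|T|=m$. In time $\bigO(m^2)$, one can find a set $T_0$ of
$\lceil m/L\rceil$ targets and a set of at most $2m$ edges covering
$S\times T_0$. The same holds with the roles of sources and targets exchanged.
\end{lemma}

\begin{proof}
Let $x$ be a source that maximizes $\sum_{t\in T}\lambda(x,t)$, and let $T_0$
consist of $\lceil m/L\rceil$ targets $t$ with the largest values of
$\lambda(x,t)$. We show that $\Ext(x)$ covers $S\times T_0$.

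Fix a source $s$, and let $d$ be the number of targets $t$ for which $x$ serves
$(s,t)$. The difference $\lambda(x,t)-\lambda(s,t)$ is at most $L-1$ for these
targets and at most $-1$ for the others. Thus
\[
  0\le\sum_{t\in T}\bigl(\lambda(x,t)-\lambda(s,t)\bigr)\le d(L-1)-(m-d)=dL-m,
\]
and $d\ge|T_0|$. The target $g(s)$ from the proof of Lemma~\ref{lem:star}
therefore minimizes $\lambda(x,\cdot)$ over at least $|T_0|$ targets. It follows
that $\lambda(x,g(s))\le\lambda(x,t)$ for every $t\in T_0$, so the walk
$(s,g(s),x,t)$ is temporal.

Computing $x$, $T_0$, and $\Ext(x)$ takes time $\bigO(m^2)$. For the exchanged
statement, swap the sides and replace $\lambda$ by $L+1-\lambda$, which reverses
all temporal walks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifetime}]
By Observation~\ref{obs:biclique}, it suffices to treat a balanced biclique of
size $n$. While both sides are nonempty, apply Lemma~\ref{lem:peel}, keep the
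edges it returns, and delete the vertices it selects from the larger side. Each
pair is covered in the step that deletes the first of its two vertices. A step
in which the larger side has $m$ vertices deletes at least $m/L$ of them, so it
costs at most $2L$ edges and $\bigO(Ln)$ time per deleted vertex. At most $2n$
vertices are deleted, which gives both bounds.
\end{proof}

\end{document}
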